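# The Largest CP Violation in $t\to W^+b$ Decays in Multi-Higgs Doublet Models

Claude

*Autonomous unpublished manuscript*

***ABSTRACT***

The CP-violating up-down asymmetry of leptons in polarized $t\to W^+b$ decay has been estimated at chosen points and in scans of the two-Higgs doublet model. We solve the maximization problem analytically, at one loop and for a massless $b$ quark. For two doublets we obtain the exact range of the asymmetry for a given mass spectrum. For any number of doublets and neutral singlets and any Higgs potential, we prove an upper bound that does not grow with the number of fields. If the charged scalars are only required to be no lighter than $W$, the bound is optimal to within 2%. At $\tan\beta=1$ the supremum over all such models lies between $1.15\times10^{-3}$ and $1.18\times10^{-3}$. The asymmetry is below $5.0\times10^{-4}$ if no neutral scalar is lighter than 125 GeV. It is below $1.5\times10^{-4}$ if the 125 GeV boson has at least 98% of the standard $WW$ coupling and all other scalars lie above 600 GeV.

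## 1. Introduction

The Kobayashi-Maskawa phase [1] produces no observable CP violation in the dominant decay of the top quark. An extended Higgs sector can do better, because it couples strongly to the top quark, whose spin survives until it decays [2]. It is natural to ask how large the effect can be.

Grządkowski and Gunion [3] introduced an up-down asymmetry of the decay leptons for this purpose. Hasuike, Hattori, Hayashi and Wakaizumi [4] calculated it in the type II two-Higgs doublet model, keeping one neutral scalar, and found at most $(1-3)\times10^{-4}$ for $\tan\beta=1$. All three neutral scalars were included at selected points in [5]. Bernreuther, González and Wiebusch [6] scanned masses and mixing angles and found a CP-violating form factor of a few times $10^{-4}$. Their result is summarized in [7] as $\lesssim3\times10^{-4}$ for $\tan\beta\gtrsim0.6$. The aligned model and the CP-conserving model were studied numerically in [8] and [9]. These works treat two doublets, and none proves an upper limit.

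Analytic limits are known for the couplings of individual scalars. Weinberg [10] derived bounds and sum rules from the orthogonality of the mixing matrix, and Khater and Osland [11] maximized products of Yukawa couplings. We also rely on orthogonality. However, adding such limits state by state loses the cancellations among the scalars. Our new step is to bound the complete sum over neutral and charged states at once.

In section 2 we relate the asymmetry to the $tbW$ form factor. In section 3 we give the form factor for an arbitrary sector of doublets and singlets, determine its exact range for two doublets, and derive the general bounds and their numerical values. Section 4 contains conclusions and discussions. The loop calculation is in the Appendix.

## 2. Lepton asymmetry and the $tbW$ form factor

For a massless, left-handed $b$ quark and $V_{tb}=1$, the on-shell vertex is

$$
\Gamma^\mu=-\frac g{\sqrt2}\,\bar u(p_b)\Big[f_1^L\gamma^\mu P_L-\frac{i\sigma^{\mu\nu}p_{W\nu}}{m_W}f_2^RP_R\Big]u(p_t),\tag{1}
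$$

with $f_1^L=1$ and $f_2^R=0$ at tree level. Let $A^t$ be the asymmetry between leptons emitted above and below the plane containing the top polarization and the $W$ momentum. For polarization $P$, to first order in $f_2^R$ [3,4,12],

$$
A^t=hP\,{\rm Im}(f_1^Lf_2^{R*}),\qquad h=\frac{3\pi}8\,\frac{1-r}{1+2r},\qquad r=\frac{m_W^2}{m_t^2}.\tag{2}
$$

The antitop form factor $\bar f_2^L$ follows from $f_2^R$ by conjugating the couplings but not the loop integrals. CP-conserving absorptive parts therefore cancel in $A^t+A^{\bar t}$ for opposite polarizations. We study

$$
\mathcal F=\tfrac12{\rm Im}(f_2^R-\bar f_2^L),\qquad \mathcal A=\frac{|A^t+A^{\bar t}|}{2|P|}=h|\mathcal F|.\tag{3}
$$

Thus $\mathcal A$ is the quantity quoted in [4], and $|\mathcal F|$ is the CP-violating $|{\rm Im}\,g_R|$ of [6]. Unless stated otherwise we take $m_t=172.5$ GeV, $m_W=80.4$ GeV and $v=246.2$ GeV. Then

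$$
r=0.2172,\qquad K\equiv\frac{m_tm_W}{16\pi^2v^2}=1.449\times10^{-3},\qquad hK=9.315\times10^{-4}.\tag{4}
$$

## 3. The asymmetry in multi-Higgs doublet models

**The model.** We take $N$ doublets, any number of neutral singlets and an arbitrary renormalizable potential. We use the basis in which only $H_1$ has a vacuum expectation value and the charged fields are mass eigenstates [13]:

$$
H_a=\begin{pmatrix}H_a^+\\ (v\delta_{a1}+h_a+i\chi_a)/\sqrt2\end{pmatrix},\qquad
\mathcal L_Y=-\frac{\sqrt2m_t}{v}\sum_{a=1}^N\zeta_a\bar Q_L\tilde H_at_R+{\rm h.c.}\tag{5}
$$

Here $H_1^+$ and $\chi_1$ are Goldstone fields and $\zeta_1=1$. Rephasing the other doublets makes every $\zeta_a\ge0$, so complex top Yukawa couplings are included. We define

$$
\zeta=\cot\beta\equiv\Big(\sum_{a\ge2}\zeta_a^2\Big)^{1/2},
$$

which is the usual $\cot\beta$ in the type I and type II models.

We neglect the Yukawa couplings of the $b$ quark and all flavor-changing couplings. We assume that the physical charged scalars have masses $M_a\ge m_W$.

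The physical neutral scalars $S_k$ $(k=1,\dots,n)$, of masses $m_k$, enter through

$$
h_a=\sum_kR_{ak}S_k\quad(a\ge1),\qquad \chi_j=\sum_kI_{jk}S_k\quad(j\ge2).\tag{6}
$$

The $2N-1$ vectors $R_a$ and $I_j$ in $\mathbb R^n$ are orthonormal. Our upper bounds use no other property of the mixing.

**The form factor.** Put $\mu_k=m_k^2/m_t^2$ and $\nu_a=M_a^2/m_t^2$. Let $\int$ denote $\int dy\,dz$ over $x,y,z\ge0$ with $x+y+z=1$, and define

$$
\delta(\mu,\nu)=x(1-y)+\mu y+\nu z-ryz,
$$

$$
F_\pm(\mu,\nu)=\int\frac{x(1\pm y)}{\delta(\mu,\nu)},\qquad B=\frac{F_++F_-}2,\qquad
C(\mu)=\int\frac z{\delta(\mu,r)},\qquad G(\mu)=F_-(\mu,r)+2rC(\mu).\tag{7}
$$

For $\mu\ge0$ and $\nu\ge r$ we have $\delta\ge(1-y)(x+rz)$. These functions are therefore finite and positive. They decrease with the masses and vanish as $\mu\to\infty$. The calculation in the Appendix gives

$$
\mathcal F=K\sum_k\sum_{a\ge1}\sum_{j\ge2}\zeta_a\zeta_jR_{ak}I_{jk}\big[G_a(\mu_k)+F_+(\mu_k,\nu_j)\big],\tag{8}
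$$

where $G_1=G$ and $G_a=F_-(\,\cdot\,,\nu_a)$ for $a\ge2$. All our results are expressed through the plane vector

$$
\mathbf c(\mu,\nu)=(c_1,c_2)=\Big(\zeta\,[G(\mu)+F_+(\mu,\nu)],\ \ 2\zeta^2B(\mu,\nu)\Big).\tag{9}
$$

**Exact range for two doublets.** Let $N=2$ and $n=3$. Write $I$ for the single CP-odd vector, $I_k$ for its components, and $\mathbf c^{(k)}=\mathbf c(\mu_k,\nu_2)$. Eq. (8) becomes

$$
\mathcal F/K=\sum_kI_k\big(R_{1k}c_1^{(k)}+R_{2k}c_2^{(k)}\big).\tag{10}
$$

Fix $I$, put $p_k=I_k^2$, and let a bar denote the average with weights $p_k$. The two vectors $w_\alpha$ with components $I_k(c_\alpha^{(k)}-\bar c_\alpha)$ are orthogonal to $I$. Since $R_2=\pm I\times R_1$,

$$
\mathcal F/K=R_1\cdot w_1+R_2\cdot w_2=R_1\cdot(w_1\pm w_2\times I).
$$

The maximum of $(\mathcal F/K)^2$ over $R_1$ and the sign is $|w_1|^2+|w_2|^2+2|I\cdot(w_1\times w_2)|$. The first two terms form the variance of $\mathbf c$. The triple product is $\pm2S\sqrt{p_1p_2p_3}$, where $S$ is the area of the triangle with vertices $\mathbf c^{(k)}$. Hence

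$$
\boxed{\ \max|\mathcal F|=K\max_{p}\Big[\sum_{k<l}p_kp_l\,|\mathbf c^{(k)}-\mathbf c^{(l)}|^2+4S\sqrt{p_1p_2p_3}\Big]^{1/2}\ }\tag{11}
$$

with $p_k\ge0$ and $\sum_kp_k=1$. The whole interval between $\pm\max|\mathcal F|$ occurs: $I\to-I$ reverses the sign, and after $S_k\to-S_k$ the mixing matrix can be taken in the connected group $SO(3)$. For $m_2=m_3$ the maximum is at $p_1=1/2$, and

$$
\max|\mathcal F|=\tfrac12K\,|\mathbf c^{(1)}-\mathbf c^{(2)}|.\tag{12}
$$

Every such mixing comes from a stable potential of the familiar sum-of-squares form [14]. Write the neutral mass term as a sum of squares of linear forms in $h_1,h_2,\chi_2$. Each form is the linear part of a gauge-invariant bilinear minus its vacuum value. Replace it by that expression and add

$$
\frac{2M_2^2}{v^2}\big(|H_1|^2|H_2|^2-|H_1^\dagger H_2|^2\big).
$$

The resulting potential is non-negative, vanishes at the vacuum and has the required masses.

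In the model of [4] the potential has a softly broken $Z_2$ symmetry. Define

$$
R'=\sin2\beta\,R_1+\cos2\beta\,R_2,\qquad R''=\cos2\beta\,R_1-\sin2\beta\,R_2,
$$

and form $c',c''$ and $h',h''$ in the same way. The symmetry forbids an $h''\chi_2$ mass term (eq. (2.10) of [15] with $\lambda_6=\lambda_7=0$), so that $\sum_k\mu_kI_kR''_k=0$. This is the only restriction. Indeed, completing the square in $\chi_2$ leaves one form in $\chi_2,h'$, which comes from a $Z_2$-odd bilinear, and forms in $h_1,h_2$, which come from even ones.

Let $\sigma^2=\overline{\mu^2}-\bar\mu^2$. If $\sigma=0$, then $\mathcal F=0$. Otherwise the restriction forces $R'_k=\pm I_k(\mu_k-\bar\mu)/\sigma$ and $R''=\pm I\times R'$, with independent signs. Eq. (10) then gives the exact maximum in this model:

$$
\max|\mathcal F|=K\sup_p\frac{\big|\overline{\mu c'}-\bar\mu\,\overline{c'}\big|+\sqrt{p_1p_2p_3}\,\big|\det(1,\mu_k,c''^{(k)})\big|}{\sigma}.\tag{13}
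$$

As $m_2,m_3\to\infty$ with their ratio free, this model also approaches the value $K|\mathbf c^{(1)}|/2$. To see it, take $p_1=1/2$. The ratio $(\bar\mu-\mu_1)/\sigma$ can take any value in $(0,1]$ and is unchanged when the differences $\mu_k-\mu_1$ are scaled up. Thus $(R'_1,R''_1)$, of length $1/\sqrt2$, can be aligned with $(c'^{(1)},c''^{(1)})$ as closely as we wish.

**Any number of doublets and singlets.** Suppose that all neutral masses lie in $[m_-,m_+]$, where $m_-=0$ and $m_+=\infty$ are allowed. Suppose also that all charged masses are at least $M\ge m_W$. Put $\mu_\pm=m_\pm^2/m_t^2$ and $\nu=M^2/m_t^2$.

Introduce $\phi_a=-\partial_\mu G_a$ and $\psi_j=-\partial_\mu F_+(\mu,\nu_j)$, and write $\gamma=\phi_1$. Let

$$
\phi=\int\frac{xy(1-y)}{\delta(\mu,\nu)^2},\qquad\psi=\int\frac{xy(1+y)}{\delta(\mu,\nu)^2}.
$$

Since $\delta$ increases with $\nu$,

$$
0\le\phi_a\le\phi\le\gamma\quad(a\ge2),\qquad 0\le\psi_j\le\psi.\tag{14}
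$$

Let $\Pi_\mu$ be the projector in $\mathbb R^n$ onto the states with $\mu_k\le\mu$. Writing each loop function in (8) as the integral of its derivative, we obtain

$$
\mathcal F=K\int_{\mu_-}^{\mu_+}d\mu\,X(\mu),\qquad X=\sum_{a\ge1,\,j\ge2}\zeta_a\zeta_j(\phi_a+\psi_j)\,R_a\cdot\Pi_\mu I_j.\tag{15}
$$

The integrand vanishes outside this interval, because there $\Pi_\mu$ is $0$ or $1$ and $R_a\cdot I_j=0$.

For any orthogonal vectors $u$ and $u'$,

$$
|u\cdot\Pi_\mu u'|=|u\cdot(\Pi_\mu-\tfrac12)u'|\le\tfrac12|u||u'|.\tag{16}
$$

We split $X$ into two terms of this kind:

$$
X=\Big[\sum_a\zeta_a\big(\phi_a+\tfrac\psi2\big)R_a\Big]\cdot\Pi_\mu\Big[\sum_j\zeta_jI_j\Big]
+\Big[\sum_a\zeta_aR_a\Big]\cdot\Pi_\mu\Big[\sum_j\zeta_j\big(\psi_j-\tfrac\psi2\big)I_j\Big].
$$

By (14), $|\psi_j-\psi/2|\le\psi/2$. Orthonormality and (16) then give

$$
|X|\le\tfrac12\big(|\mathbf d_1|+|\mathbf d_2|\big),\qquad
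\mathbf d_1=\Big(\zeta\big(\gamma+\tfrac\psi2\big),\ \zeta^2\big(\phi+\tfrac\psi2\big)\Big),\qquad
\mathbf d_2=\tfrac\psi2(\zeta,\zeta^2).\tag{17}
$$

The numbers $N$ and $n$ have disappeared. Moreover, $\mathbf d_1+\mathbf d_2=-\partial_\mu\mathbf c(\mu,\nu)$.

Suppose that for all $\mu$ both vectors lie in a fixed wedge of opening angle $\omega$, with unit bisector $\mathbf e$. Then $|\mathbf d_\alpha|\le\mathbf e\cdot\mathbf d_\alpha/\cos(\omega/2)$, and (15) integrates to

$$
|\mathcal F|\le\frac{K\,\mathbf e\cdot[\mathbf c(\mu_-,\nu)-\mathbf c(\mu_+,\nu)]}{2\cos(\omega/2)}.
$$

By (14) both slopes lie between $0$ and $\zeta$, so we may take $\omega=\pi/2-\beta$. A lower limit on the supremum follows from (12), with neutral masses $(m_-,m_+,m_+)$ and charged mass $M$.

The supremum of $\mathcal A$ over all field contents, potentials and spectra in the given mass ranges, at fixed $\tan\beta$, therefore satisfies

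$$
\boxed{\ L\le\sup\mathcal A\le\eta L,\qquad L=\tfrac12hK\,\big|\mathbf c(\mu_-,\nu)-\mathbf c(\mu_+,\nu)\big|,\qquad \eta=\frac1{\cos(\pi/4-\beta/2)}.\ }\tag{18}
$$

For $\tan\beta\ge1$ we have $\eta<1.083$. No number of additional doublets and singlets can then raise the two-doublet maximum by more than 8.3%.

**The absolute maximum.** The choice $M=m_W$ covers all the models we consider, and here the wedge is narrower. Substitute

$$
x=(1-y)(1-w),\qquad z=(1-y)w,\qquad \lambda=1-(1-r)w,
$$

so that $\delta=(1-y)^2\lambda+\mu y$. Define

$$
J=\int_0^1\frac{1-w}\lambda\,dw=\frac{1-r+r\ln r}{(1-r)^2}=0.7362.
$$

We have $\gamma-\phi=2r\int yz/\delta^2$ and $\phi+\psi/2\ge\int xy/\delta^2$. At fixed $y$, the ratio $\lambda/\delta$ decreases with $w$. The mean of $w$ with weight $\delta^{-2}$ is therefore at most its mean with weight $\lambda^{-2}$. It follows that

$$
\frac{\gamma-\phi}{\phi+\psi/2}\le2r\,\frac{\int_0^1w\lambda^{-2}dw}{\int_0^1(1-w)\lambda^{-2}dw}=\frac{2rJ}{1-J}<1.22.\tag{19}
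$$

Both slopes now lie between $s\zeta$ and $\zeta$, with $s=0.45$. Hence

$$
\tan\omega=\frac{(1-s)\zeta}{1+s\zeta^2}\le\frac{1-s}{2\sqrt s},\qquad\cos\omega\ge\frac{2\sqrt s}{1+s}>0.925.
$$

*For $M=m_W$, eq. (18) thus holds with $\eta=1.02$ for every $\tan\beta$.*

The same substitution, with $G+F_+=2B+2rC$, gives

$$
c_1=2\zeta\int_0^1E(\mu/\lambda)\,dw,\qquad c_2=2\zeta^2\int_0^1\frac{1-w}\lambda E(\mu/\lambda)\,dw,
$$

where

$$
E(\xi)=\int_0^1\frac{u^2\,du}{u^2+\xi(1-u)}=1-\frac\xi2\ln\xi+(\xi-2)\sqrt{\frac\xi{4-\xi}}\arccos\frac{\sqrt\xi}2.\tag{20}
$$

The last form holds for $\xi<4$. Since $E(0)=1$, we find $\mathbf c(0,r)=2(\zeta,J\zeta^2)$. With no restriction on the neutral masses, (18) becomes

$$
\boxed{\ 1\le\frac{\sup\mathcal A}{hK\cot\beta\,\sqrt{1+J^2\cot^2\beta}}\le1.02.\ }\tag{21}
$$

For $m_->0$, the integral in (20) shows that $E(\mu/\lambda)$ is concave in $\lambda$. Jensen's inequality, with the weights $1$ and $(1-w)/(J\lambda)$, gives the elementary bound

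$$
\mathcal A\le1.02\,hK\cot\beta\,\Big[E\Big(\frac{2\mu_-}{1+r}\Big)^2+J^2E(2J\mu_-)^2\cot^2\beta\Big]^{1/2}.\tag{22}
$$

**Including the observed Higgs boson.** Let the lightest state $S_1$ be the 125 GeV boson. Its $WW$ coupling relative to the Standard Model is $\kappa=|R_{11}|$. Assume $\kappa^2\ge1/2$ and put $\epsilon=\sqrt{1-\kappa^2}$. Let the other neutral masses lie in $[m_0,m_+]$, and put $\mu_0=m_0^2/m_t^2$.

The $a=1$ part of $X$ is $R_1\cdot\Pi_\mu u$, where $u\perp R_1$ and $|u|\le\zeta(\gamma+\psi)$. For $\mu\ge\mu_1$ we have $\tau\equiv R_1\cdot\Pi_\mu R_1\ge\kappa^2$. The component of $\Pi_\mu R_1$ orthogonal to $R_1$ has length $\sqrt{\tau(1-\tau)}\le\kappa\epsilon$. This part is therefore at most $\kappa\epsilon\,\zeta(\gamma+\psi)$ in magnitude.

For $\mu\ge\mu_0$, apply (16) separately to the $\phi_a$ and $\psi_j$ terms with $a\ge2$. This bounds the rest of $X$ by $\zeta^2(\phi+\psi)/2$. For $\mu_1\le\mu<\mu_0$ only $S_1$ contributes, and $\sum_{a\ge2}(R_{a1}^2+I_{a1}^2)\le\epsilon^2$. The Cauchy-Schwarz inequality then gives the same bound multiplied by $\epsilon^2$.

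Integrating over $\mu$, with $\Delta\mathbf c(\mu)=\mathbf c(\mu,\nu)-\mathbf c(\mu_+,\nu)$, we obtain

$$
\boxed{\ \mathcal A\le hK\Big[\kappa\epsilon\,\Delta c_1(\mu_1)+\tfrac12\epsilon^2\Delta c_2(\mu_1)+\tfrac12\kappa^2\Delta c_2(\mu_0)\Big].\ }\tag{23}
$$

The right-hand side decreases as $\kappa$ increases. For $\kappa=1$ it is attained by two doublets with charged mass $M$, when $h_2$ and $\chi_2$ mix at $45^\circ$ into states of masses $m_0$ and $m_+$. In the alignment limit, the exact maximum for any number of doublets and singlets is therefore

$$
\max\mathcal A=hK\cot^2\beta\,\big[B(\mu_0,\nu)-B(\mu_+,\nu)\big].\tag{24}
$$

**Numerical values.** Table 1 follows by inserting (4) into the elementary formulas, with $m_+=\infty$. For $m_-=125$ GeV the two values of $E$ in (22) are $0.4149$ and $0.4295$. For $\kappa\ge0.98$ and $m_0=M=600$ GeV, eq. (23) and the inequalities in the Appendix give

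$$
\mathcal A<(1.05\cot\beta+0.43\cot^2\beta)\times10^{-4}.\tag{25}
$$

| Assumption | $\tan\beta=0.5$ | $\tan\beta=1$ | $\tan\beta=2$ |
|---|---|---|---|
| Any neutral masses | 33.1–33.9 | 11.5–11.8 | 4.96–5.07 |
| Neutral masses $\ge125$ GeV | $<14.4$ | $<5.0$ | $<2.2$ |
| $\kappa\ge0.98$, other scalars $\ge600$ GeV | $<3.9$ | $<1.5$ | $<0.64$ |
| $\kappa=1$, other scalars $\ge600$ GeV | $<1.6$ | $<0.39$ | $<0.10$ |

*Table 1. The supremum of $\mathcal A$, in units of $10^{-4}$, over all numbers of doublets and neutral singlets. Charged masses are at least $m_W$ throughout.*

The earlier estimates are not upper limits. Consider the reference point of [4], with $m_t=180$ GeV, $m_1=100$ GeV, $M=200$ GeV and $\tan\beta=1$, and let the other two neutral scalars decouple. Eq. (A.4) gives $c_1>0.692$ and $c_2>0.429$. Hence $\sup\mathcal A>4.1\times10^{-4}$, even in the softly broken model, whereas the largest entry in Table 1 of [4] is $2.4\times10^{-4}$.

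In the same limit, the values $m_1=120$ GeV and $M=320$ GeV used in [6] allow $|\mathcal F|>8\times10^{-4}$ at $\tan\beta=0.6$. This exceeds the figure quoted in [7].

## 4. Conclusions and discussions

We have determined how large the one-loop CP-violating asymmetry in $t\to W^+b$ can be. For two doublets, eqs. (11) and (13) give its exact maximum for a given spectrum. Eq. (18) shows that further doublets and singlets can add very little. Eq. (21) fixes the supremum over all these models to within 2%, and eq. (24) gives it exactly in the alignment limit.

For $\tan\beta\ge1$, a CP-violating asymmetry above $1.2\times10^{-3}$ could not arise at one loop from any Higgs sector in this class. Under the assumptions of (25), even a one-standard-deviation effect would require more than $4\times10^7$ fully polarized decays.

For $N>2$ away from alignment, we have not located the supremum within the interval (18). We have also imposed no limits from perturbativity or electric dipole moments. Such limits leave our upper bounds valid, but they may exclude the models that approach them.

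In the type II model, the neglected $b$-quark terms of [4] are nominally of relative order $(m_b\tan\beta/m_t)^2$ for $\tan\beta\gtrsim1$. Our numerical limits should therefore not be used near $\tan\beta\sim m_t/m_b$. Those terms also have the form (10), so (11)–(13) remain valid once they are added to $\mathbf c$.

## Appendix

**Feynman rules and loop calculation.** Put $V_{ak}=R_{ak}+iI_{ak}$, with $V_{1k}=R_{1k}$, and $Y_k=\sum_a\zeta_aV_{ak}$. Eq. (5) and the kinetic terms give

$$
\begin{aligned}
\mathcal L\supset{}&-\frac g{\sqrt2}W^-_\mu\bar b\gamma^\mu P_Lt-\frac{m_t}vS_k\,\bar t\,(Y_k^*P_R+Y_kP_L)\,t+\frac{\sqrt2m_t}v\zeta_aH_a^-\,\bar bP_Rt\\
&+\frac{ig}2V_{ak}^*W^-_\mu(H_a^+\partial^\mu S_k-S_k\partial^\mu H_a^+)+gm_WR_{1k}S_kW^+_\mu W^{-\mu}.
\end{aligned}\tag{A.1}
$$

We use the 't Hooft-Feynman gauge, so $M_1=m_W$.

Vertex graphs with a gluon, photon, $Z$ or $\chi_1$ have real products of couplings and do not contribute to $\mathcal F$. This uses the absence of $WH_aZ$, $WH_a\gamma$ and $WH_a\chi_1$ vertices for $a\ge2$. External-leg corrections and counterterms change only $f_1^L$, and $W$-scalar mixing vanishes against the $W$ polarization vector. Finally, $S_k$ does not couple to $b$.

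Two graphs remain. In both, the top quark emits $S_k$ and then becomes $b$ by emitting $H_a^+$ or $W^+$, which joins $S_k$ to form the outgoing $W^+$. With

$$
D_a=(q^2-m_t^2)\,[(q-p_t)^2-m_k^2]\,[(q-p_b)^2-M_a^2],
$$

they are

$$
i\Gamma_H^\mu=\frac g{\sqrt2}\frac{m_t^2}{v^2}\zeta_aV_{ak}^*\int\frac{d^4q}{(2\pi)^4}\frac{\bar u(p_b)\,[Y_k(\gamma\cdot q)P_L+m_tY_k^*P_R]\,u(p_t)\,(p_t+p_b-2q)^\mu}{D_a},
$$

$$
i\Gamma_W^\mu=\frac g{\sqrt2}\frac{2m_tm_W^2}{v^2}R_{1k}\int\frac{d^4q}{(2\pi)^4}\frac{\bar u(p_b)\,\gamma^\mu[Y_k^*(\gamma\cdot q)P_R+m_tY_kP_L]\,u(p_t)}{D_1}.
$$

Assign Feynman parameters $x,y,z$ to the three factors of $D_a$ and shift $q\to q+yp_t+zp_b$. The term quadratic in the shifted momentum contributes only to $f_1^L$. In the other terms, the momentum integral gives $-i/(16\pi^2m_t^2\delta)$.

Dropping $p_W^\mu$, we may replace $(p_t+p_b-2q)^\mu$ by $2xp_t^\mu$ and $(\gamma\cdot q)P_L$ by $ym_tP_R$ in the first graph. In the second, $\gamma^\mu(\gamma\cdot q)P_R$ becomes $2zp_t^\mu P_R$ plus a $\gamma^\mu P_L$ term. The Gordon identity

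$$
\bar u\,i\sigma^{\mu\nu}p_{W\nu}P_R\,u=\bar u\,[(p_t+p_b)^\mu P_R-m_t\gamma^\mu P_L]\,u
$$

then gives the contribution of these graphs:

$$
f_2^R=-K\sum_k\Big[\sum_a\zeta_aV_{ak}^*\int\frac{x(Y_k^*+yY_k)}{\delta(\mu_k,\nu_a)}+2rR_{1k}Y_k^*C(\mu_k)\Big].\tag{A.2}
$$

The integrals are real, and

$$
-{\rm Im}\big[V_{ak}^*(Y_k^*+yY_k)\big]=(1-y)R_{ak}\,{\rm Im}Y_k+(1+y)I_{ak}\,{\rm Re}Y_k.
$$

This proves (8).

**Comparison with the unitary gauge.** For two doublets and $m_b=0$, eq. (28) of [4] reproduces the $F_+$ and $B$ terms of (10). With the three-point functions defined in eq. (26) of [4], the bracket in its eq. (30) is

$$
\int\frac{2rz-x^2y-rxyz}\delta+\int(3x-1)\ln\delta-\frac16,\qquad\delta=\delta(\mu,r).
$$

The vector field $x(y\partial_y+z\partial_z)$ has divergence $3x-1$ and no flux through the boundary. Integration by parts gives

$$
\int(3x-1)\ln\delta=\int\frac{x(1-y)+x^2y+rxyz}\delta-\frac16.\tag{A.3}
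$$

The bracket therefore equals $G(\mu)-1/3$. The constant cancels in the sum over the three scalars, since $R_1\cdot I=0$, so the two gauges agree. It does not cancel if only one scalar is kept. This check concerns the printed formulas; we do not reproduce the entries of Table 1 of [4]. The terms $1/6$, $C_{24}$ and $C_{35}$ appear with opposite signs in [5].

**Elementary bounds on the loop functions.** For $\rho\ge0$ the Cauchy-Schwarz inequality gives $\int\rho/\delta\ge(\int\rho)^2/\int\rho\,\delta$. Using $\int x^iy^jz^l=i!\,j!\,l!/(i+j+l+2)!$, we find

$$
\begin{aligned}
B&\ge\frac{10}{3(8+5\mu+5\nu-r)},& C&\ge\frac{10}{3(4+5\mu+8r)},\\
F_-&\ge\frac{45}{8(20+9\mu+12\nu-2r)},& F_+&\ge\frac{125}{8(28+21\mu+18\nu-4r)}.
\end{aligned}\tag{A.4}
$$

For (25) we need three upper bounds, at $\mu_1=0.5251$ and $\mu_0=\nu=12.098$. First, the Jensen bound used in (22), together with (A.4), gives

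$$
G(\mu_1)\le2E\Big(\frac{2\mu_1}{1+r}\Big)-F_+(\mu_1,r)<0.459.
$$

Second, $x(1-y)\ge x^2\ge\mu_1x-\mu_1^2/4$ implies $\delta(\mu_1,\nu)\ge0.45+11.3z$, so that

$$
B(\mu_1,\nu)\le F_+(\mu_1,\nu)\le\int_0^1dz\,\frac{(1-z)^2/2+(1-z)^3/6}{0.45+11.3z}<0.114.
$$

Third, $yz\le(1-x)/4$ implies $\delta(\nu,\nu)\ge(1-x)(\nu-r/4)$, so that

$$
B(\nu,\nu)\le\frac1{2\nu-r/2}<0.0416.
$$

Inserting these into (23), with $\kappa\epsilon<0.1951$ and $\epsilon^2\le0.0396$, gives (25).
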